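\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Prob}[1]{\mathop{\mathrm{prob}}\{#1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{remark}[Definition]{Remark}

\title{The Worst Case of Random Sampling with Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sample $r$ out of $n$ constraints, let an adversary remove $k$ of them, and count the constraints violated by the solution of the remaining ones. For consistent spaces of dimension $\delta$, the most general model in this area, Clarkson, G\"artner, Lengler and Szedl\'ak bounded the expected count by roughly $7(\delta\ln r+k)n/r$. They showed that the order of magnitude is right for some values of the parameters.

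We determine the worst-case expectation for all $n\geq r>\delta+k$, up to a relative error of $O(1/\ln\binom r\delta)$ and an additive constant. If $\delta=o(r)$, and $k/r$ and $r/n$ stay away from $1$, we also find the next term, with its constant. In this range we prove that the worst-case tail probability is asymptotic to $1-e^{-\Lambda}$, where $\Lambda$ is the union bound over all bases. The results carry over to chance-constrained optimization.
\end{abstract}

\section{Introduction}

A solution that is determined by a few sampled constraints, and that satisfies the rest of the sample, tends to satisfy most of the unseen constraints too. A small game shows the limits of this principle. Each element $h$ of an $n$-element set is given a list $W(h)$ of other elements. A random sample of size $r$ is then drawn. We may pick any sampled $h$ whose list avoids the sample, and we score $|W(h)|$. If the elements lie on a cycle and $W(h)$ consists of the $t$ successors of $h$, we score as soon as the sample leaves a gap of length $t$. This usually works until $t$ is about $\frac nr\ln r$. How much can be gained by designing the lists more cleverly? We will see that the best possible expected score is $\frac nr(\ln r-1+o(1))$, as $r\to\infty$ with $r\ln r=o(n)$.

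The game is the simplest case of a question of Clarkson, G\"artner, Lengler and Szedl\'ak~\cite{CGLS}. In a \emph{consistent space} $(H,V)$, every subset $G$ of the $n$ constraints in $H$ has a set $V(G)\subseteq H\setminus G$ of violated constraints. In dimension $\delta$, at most $\delta$ elements of $G$ suffice to produce the same set. From a random sample $R$ of size $r$, a set $\K(R)$ of $k$ elements is removed by an arbitrary rule, as is done in chance-constrained optimization~\cite{CG}. For $2k,2\delta\leq r$, it is shown in~\cite[Section 3]{CGLS} that
\begin{equation}\label{eq:old}
\E[|V(R\setminus\K(R))|]<7\cdot\frac{n-\delta}{r-\delta}(\delta\ln r+k).
\end{equation}
The accompanying lower bound~\cite[Section 4]{CGLS} requires $r$ to be a fixed power of $n$ and $\delta$ to be polynomially smaller than $r$. It does not depend on $k$, and it stays below $\frac12\frac nr\delta\ln(r/\delta)$.

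In learning theory, the same structure appears as an unordered sample compression scheme. The upper bounds known there, like (\ref{eq:old}), come from a union bound over the small subsets of the sample. This goes back to Littlestone and Warmuth~\cite{LW} and Floyd and Warmuth~\cite{FW}; see Graepel, Herbrich and Shawe-Taylor~\cite{GHS} for samples with errors. For independent samples, the resulting rates are known to be optimal up to constant factors~\cite{FW,HK19}. Better bounds hold under a locality or stability axiom~\cite{CGLS,HK21}, and Calafiore~\cite{Cal} has recently found exact worst-case probabilities for rules of LP-type. We assume no such axiom.

Let $P^*(t)$ be the largest possible value of $\Prob{|V(R\setminus\K(R))|\geq t}$, and let $E^*$ be the largest possible value of $\E[|V(R\setminus\K(R))|]$. Both maxima are over all consistent spaces with $n$ elements and dimension at most $\delta$, and over all removal rules. Put
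\begin{equation}\label{eq:Lambda}
\Lambda(t)=\sum_{\alpha=1}^{\delta}\binom r\alpha\sum_{i=0}^k
\frac{\binom ti\binom{n-\alpha-t}{r-\alpha-i}}{\binom{n-\alpha}{r-\alpha}},
\qquad \tau=\max\{t:\Lambda(t)\geq1\},\qquad L=\ln\binom r\delta,
\end{equation}
where $t\geq0$ is an integer and $\Lambda(t)=0$ for $t>n-r+k$. Our results are as follows.
\begin{itemize}
\item For \emph{all} $n\geq r>\delta+k$, we have $|E^*-\tau|\leq 2+2(\tau+1-k)/L$ (Theorem~\ref{thm:all}).
\item If $\delta=o(r)$, $k\leq cr$ and $r\leq cn$ for a constant $c<1$, then
\[
P^*(t)\sim1-e^{-\Lambda(t)},\qquad |E^*-(\tau-w)|\leq2+o(w),
\]
where
\begin{equation}\label{eq:w}
w=\frac{(\tau-k)(n-\delta-\tau)}{\tau(r-\delta)-k(n-\delta)}.
\end{equation}
This is our main result, Theorem~\ref{thm:main}. The probability $P^*(t)$ drops from near $1$ to near $0$ over a range of length $\Theta(w)$, so for large $w$ the error is small even on this scale.
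\item In particular, for fixed $\delta$ and $k$, $r\to\infty$ and $r\ln r=o(n)$,
\begin{equation}\label{eq:fixed}
E^*=\frac nr\Big(\delta\ln r+k\ln(\delta\ln r)-\ln(\delta!\,k!)-1+o(1)\Big).
\end{equation}
Corollary~\ref{cor} also gives the leading term for growing $\delta$ and $k$.
\end{itemize}

For the lower bounds we use independent random sets of violated constraints, as in~\cite{CGLS}, and we randomize their sizes as well. The main work is to show that no other design does asymptotically better. A union bound cannot show this, because it allows different bases to succeed on disjoint sets of samples. We rule that out by exposing all but a small part of the sample. Only boundedly many bases then remain relevant, and their behavior is either Poisson or Gaussian. In the first case we apply Harris' inequality. In the second we use a correlation inequality of Nakamura and Tsuji~\cite{NT} and a tilting method that Mulgund~\cite{Mul} used to prove the weak simplex conjecture.

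Section~\ref{sec:basics} collects definitions and tools. Section~\ref{sec:all} has the bounds for all parameters, Section~\ref{sec:poisson} the improvement of the union bound, and Section~\ref{sec:main} the main theorem. Infinite spaces are treated in Section~\ref{sec:cco}.

\section{Definitions and Basics}\label{sec:basics}

Throughout, $\delta\geq1$, $k\geq0$, $\delta+k<r\leq n=|H|$, and $R$ is uniformly distributed in $\binom Hr$. Note that $L\geq\ln r$.

\subsection{Spaces and schemes}

\begin{Definition}[\cite{CGLS}]
A \emph{consistent space} $(H,V)$ is given by a map $V:2^H\to2^H$ with $G\cap V(G)=\emptyset$ for all $G$. Its \emph{dimension} is at most $\delta$ if every $G$ has a subset $B$ with $|B|\leq\delta$ and $V(B)=V(G)$. A \emph{$k$-removal rule} $\K$ selects a $k$-element subset $\K(R)$ of each $R\in\binom Hr$.
\end{Definition}

It will be enough to look at the values of $V$ on small sets.

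\begin{Definition}
A \emph{scheme} assigns a set $W(B)\subseteq H\setminus B$ to each $B\subseteq H$ with $|B|\leq\delta$. We call $B$ \emph{admissible} for $R$ if $B\subseteq R$ and $|W(B)\cap R|\leq k$. The \emph{score} $Y=Y(R)$ is the maximum of $|W(B)|$ over the admissible $B$, or $0$ if there are none.
\end{Definition}

\begin{Lemma}\label{lem:scheme}\mbox{}
\begin{itemize}
\item[(i)] For every consistent space of dimension at most $\delta$, there is a scheme with $Y(R)\geq|V(R\setminus\K(R))|$ for all $R$ and all $k$-removal rules $\K$.
\item[(ii)] For every scheme with $W(\emptyset)=\emptyset$, there are a consistent space of dimension at most $\delta$ and a $k$-removal rule with $|V(R\setminus\K(R))|\geq Y(R)$ for all $R$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $W(B)=V(B)$. Any $B\subseteq R\setminus\K(R)$ with $|B|\leq\delta$ and $V(B)=V(R\setminus\K(R))$ is admissible, by consistency.

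(ii) Let $V(G)=W(G)$ if $|G|\leq\delta$. For larger $G$, let $V(G)$ be a largest set $W(B)$ with $B\subseteq G$ and $W(B)\cap G=\emptyset$; the empty set is a candidate for $B$. This is a consistent space of dimension at most $\delta$. Given $R$, let $B$ attain the score. Choose $\K(R)$ of size $k$ with $W(B)\cap R\subseteq\K(R)\subseteq R\setminus B$. Then $G=R\setminus\K(R)$ has more than $\delta$ elements, and $B$ is a candidate for it.
\end{proof}

\subsection{Hypergeometric tails}

For $0\leq\alpha\leq\delta$, let $p_\alpha(t)$ be the probability that a random $(r-\alpha)$-subset of $[n-\alpha]$ has at most $k$ elements in $[t]$. Then $\Lambda(t)=\sum_{\alpha=1}^\delta\binom r\alpha p_\alpha(t)$, and in every scheme
\begin{equation}\label{eq:adm}
\Prob{B\text{ admissible}}=\Prob{B\subseteq R}\cdot p_{|B|}(|W(B)|).
\end{equation}
The function $p_\alpha$ is nonincreasing, equals $1$ for $t\leq k$, and is positive exactly for $t\leq n-r+k$. Hence $k\leq\tau\leq n-r+k$. We write $p=p_\delta$.

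\begin{Lemma}\label{lem:lc}
Each $p_\alpha$ is log-concave, and $p_0\leq p_1\leq\dots\leq p_\delta$.
\end{Lemma}

\begin{proof}
The $(k+1)$-st smallest element of the random subset equals $i$ with probability proportional to $\binom{i-1}k\binom{n-\alpha-i}{r-\alpha-k-1}$. This sequence is log-concave without internal zeros, so its tail sums $p_\alpha(t)$ are log-concave.

For the second claim, let $\alpha<\delta$ and $t\leq n-r+k$, so that $n-\alpha\notin[t]$. Given that the subset contains $n-\alpha$, the event defining $p_\alpha(t)$ has probability $p_{\alpha+1}(t)$. Given that it does not, one more element is drawn from $[n-\alpha-1]$, which can only lower the probability.
\end{proof}

We also need the rate at which $p$ decays. Let $n'=n-\delta$ and $r'=r-\delta$, and let $X_t$ be the number of elements of $[t]$ in a random $r'$-subset of $[n']$. Define
\[
\lambda_t=\frac{tr'}{n'},\qquad g_t=\lambda_t-k,\qquad
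D_t=\begin{cases}g_t^2/\lambda_t,&g_t>0,\\0,&\text{otherwise},\end{cases}
\]
and, for $t\leq n-r+k$,
\[
\beta_t=1-\frac{p(t+1)}{p(t)},\qquad m_t=\E[k-X_t\mid X_t\leq k].
\]
By Lemma~\ref{lem:lc}, $\beta_t$ is nondecreasing. A hypergeometric variable has variance at most its mean. Hoeffding's lower tail bound (\cite{Hoe}; see~\cite[Section 2.3]{CGLS}) reads
\begin{equation}\label{eq:hoe}
p(t)\leq e^{-D_t/2}.
\end{equation}

\begin{Lemma}\label{lem:rate}
If $t\leq n-r+k$ and $g_t>0$, then
\[
m_t\leq\frac{\lambda_t}{g_t}=\frac{g_t}{D_t},\qquad
\beta_t=\frac{n'(g_t+m_t)}{(t-k)(n'-t)}\leq\frac{r'-k}{n'-t}.
\]
\end{Lemma}

\begin{proof}
Let $f(i)=\Prob{X_t=i}$. We use the identities
\begin{align*}
(t-i+1)(r'-i+1)f(i-1)&=i(n'-t-r'+i)f(i),\\
(t-i)(r'-i)-i(n'-t-r'+i)&=n'(\lambda_t-i).
\end{align*}
For $i\leq k$ with $f(i)>0$ they give
\[
\frac{f(i-1)}{f(i)}\leq\frac{k(n'-t-r'+k)}{(t-k)(r'-k)}
=1-\frac{n'g_t}{(t-k)(r'-k)}\leq1-\frac{g_t}{\lambda_t}.
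\]
Comparison with a geometric distribution yields the bound on $m_t$. By the same identities, the sum $\sum_{i\leq k}n'(\lambda_t-i)f(i)$ telescopes, and we get
\[
n'(g_t+m_t)p(t)=(t-k)(r'-k)f(k).
\]
Finally, $p(t)-p(t+1)$ is the probability that $X_t=k$ and $t+1$ is drawn, which is $f(k)\frac{r'-k}{n'-t}$. Both claims about $\beta_t$ follow.
\end{proof}

\subsection{Gaussian tails}

Let $Z_1,\dots,Z_h$ be jointly Gaussian with mean $0$, variance $1$ and arbitrary correlations. We denote the standard normal density and distribution function by $\varphi$ and $\Phi$. The next lemma is known. It belongs to the inequalities for centered log-concave functions of Nakamura and Tsuji~\cite{NT} and Milman, Nakamura and Tsuji~\cite{MNT}, and it appears in this form in~\cite[Theorem 4.1]{Mul}. For completeness, we recall the doubling argument behind such inequalities.

\begin{Lemma}\label{lem:NT}
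Let $f_i\geq0$ be bounded log-concave functions with $\E[f_i(Z_i)]>0$ and $\E[Z_if_i(Z_i)]=0$. Then $\E[\prod_if_i(Z_i)]\geq\prod_i\E[f_i(Z_i)]$.
\end{Lemma}

\begin{proof}
Normalize $\E[f_i(Z_i)]=1$, and call the left side $Q(f)$. If $Z'$ is an independent copy of $Z$, then
\[
Q(f)^2=\E\Big[\prod_i f_i\big(\tfrac{Z_i+Z_i'}{\sqrt2}\big)f_i\big(\tfrac{Z_i-Z_i'}{\sqrt2}\big)\Big].
\]
Given $Z$, the $i$-th factor is even and log-concave in $Z_i'$. We apply \v Sid\'ak's inequality $\Prob{|Z_i'|\leq a_i\ \forall i}\geq\prod_i\Prob{|Z_i'|\leq a_i}$~\cite{Sid} to the level sets and obtain $Q(f)^2\geq Q(\tilde f)$. Here $\tilde f_i\varphi$ is the density of $(U+U')/\sqrt2$ for independent $U,U'$ with density $f_i\varphi$. By Pr\'ekopa's theorem $\tilde f_i$ is log-concave, so we can iterate. The iterates have positive pointwise limits, by the central limit theorem for bounded densities. Fatou's lemma gives $\liminf_{m\to\infty}Q(f)^{2^m}>0$, so $Q(f)\geq1$.
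\end{proof}

We deduce that rare Gaussian halfspaces cannot cover much more than independent ones would. The proof adapts the tilting in~\cite{Mul}.

\begin{Lemma}\label{lem:gauss}
For every $\xi>0$ there is $\kappa\in(0,\frac12)$, depending only on $\xi$, with the following property. If $\pi_i=\Prob{Z_i>u_i}\leq\kappa$ for all $i$, then
\[
\Prob{Z_i\leq u_i\text{ for all }i}\geq\exp\Big(-(1+\xi)\sum_i\pi_i\Big).
\]
\end{Lemma}

\begin{proof}
For $a>0$, let
\[
F(s,a)=\ln\E[e^{sZ_1}\mathbf 1_{Z_1\leq a}]=s^2/2+\ln\Phi(a-s).
\]
This function has positive second derivative in $s$ and tends to infinity as $s\to\pm\infty$. It therefore has a unique minimizer $s(a)$, which is smooth in $a$ and solves $s=\varphi(a-s)/\Phi(a-s)$. The minimum $\psi(a)$ satisfies $\psi'(a)=s(a)>0$ and $\psi(a)\leq F(0,a)<0$.

As $a\to0$, we have $\psi(a)\leq F(1/a,a)\leq\ln(ea\varphi(0))\to-\infty$. For large $a$, we have $\partial_sF(1,a)>0$, so $s(a)<1$ and $s(a)=O(\varphi(a-1))=o(1/a)$. Hence
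\begin{equation}\label{eq:psi}
\psi(a)\geq\ln\Phi(a-s(a))=-(1+o(1))(1-\Phi(a)),\qquad a\to\infty.
\end{equation}

Write $Z_i=\langle v_i,\Gamma\rangle$ with $\Gamma$ a standard Gaussian vector. Consider
\[
\Psi(z)=-\|z\|^2/2+\sum_i\psi(u_i-\langle v_i,z\rangle)
\]
on the open set where all arguments of $\psi$ are positive. This set contains $0$, and $\Psi$ tends to $-\infty$ at its boundary and at infinity. Let $z$ be a maximizer, $a_i=u_i-\langle v_i,z\rangle$ and $s_i=s(a_i)$. The gradient vanishes, so $z=-\sum_is_iv_i$. Shifting $\Gamma$ by $z$ gives
\[
\Prob{Z_i\leq u_i\text{ for all }i}=e^{-\|z\|^2/2}\,\E\Big[\prod_ie^{s_iZ_i}\mathbf 1_{Z_i\leq a_i}\Big].
\]
Since $\partial_sF(s_i,a_i)=0$, Lemma~\ref{lem:NT} applies to the factors. The right side is thus at least $e^{\Psi(z)}\geq e^{\Psi(0)}=\exp(\sum_i\psi(u_i))$. Now use (\ref{eq:psi}).
\end{proof}

\section{Matching bounds for all parameters}\label{sec:all}

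All our lower bounds come from the following construction.

\begin{Lemma}\label{lem:random}\mbox{}
\begin{itemize}
\item[(i)] $P^*(t)\geq1-e^{-\Lambda(t)}$ for all $t$.
\item[(ii)] Let $u,y_0,\xi\geq0$ and $z\geq uy_0$. If $\Lambda(\lfloor z-uy\rfloor)\geq e^{(1+\xi)y}$ for all $y\in[0,y_0]$, then
\[
E^*\geq z-u-1-(z-uy_0)\exp\Big(-\int_0^{y_0}e^{\xi x}\,dx\Big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $T$ be a random variable with values in $\{0,\dots,n-r+k\}$. We set $W(\emptyset)=\emptyset$. Independently for each nonempty $B$, we draw a copy of $T$ and then a uniformly random $W(B)\subseteq H\setminus B$ of that size. Fix $R$. A nonempty $B\subseteq R$ with $|W(B)|=i$ is admissible with probability $p_{|B|}(i)$. By independence,
\begin{equation}\label{eq:indep}
\Prob{Y<t}\leq\exp\big(-\E[\Lambda(T)\mathbf 1_{T\geq t}]\big).
\end{equation}
We may average over $R$ and then fix a scheme that is at least as good as the average. By Lemma~\ref{lem:scheme}~(ii), it therefore suffices to prove both bounds for $Y$ in the random scheme. Part (i) is the case $T=t$; it is trivial for $t>n-r+k$.

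For (ii), let $T=\lfloor z-u\min(\eta,y_0)\rfloor$, where $\eta$ has density $e^{-x}$ on $[0,\infty)$. For $y\leq y_0$, (\ref{eq:indep}) gives
\[
\Prob{Y+1<z-uy}\leq\Prob{Y<\lfloor z-uy\rfloor}\leq\exp\Big(-\int_0^ye^{\xi x}dx\Big)\leq e^{-y}.
\]
Moreover, $z-1-\E[Y]\leq\int_0^z\Prob{Y+1<z-x}\,dx$. The range $x\leq uy_0$ contributes at most $u$. On the remaining range we use the estimate for $y=y_0$.
\end{proof}

\begin{Theorem}\label{thm:all}
Let $\delta\geq1$, $k\geq0$ and $\delta+k<r\leq n$, and let $\Lambda,\tau,L$ be as in (\ref{eq:Lambda}).
\begin{itemize}
\item[(i)] Worst-case tail: for all $t\geq1$,
\[
1-e^{-\Lambda(t)}\leq P^*(t)\leq(1+1/r)\Lambda(t).
\]
\item[(ii)] Worst-case expectation:
\[
|E^*-\tau|\leq2+\frac{2(\tau+1-k)}L.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
(i) The lower bound is Lemma~\ref{lem:random}~(i). For any scheme, the classical union bound with (\ref{eq:adm}) gives
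\begin{equation}\label{eq:union}
\Prob{Y\geq t}\leq p_0(t)+\Lambda(t)\leq(1+1/r)\Lambda(t),
\end{equation}
because $p_0\leq p_1\leq\Lambda/r$. Now apply Lemma~\ref{lem:scheme}~(i).

(ii) Since $\Lambda(\tau+1)<1$, we have $p_\alpha(\tau+1)\leq p(\tau+1)<e^{-L}$. Log-concavity and $p_\alpha(k)=1$ yield
\[
p_\alpha(\tau+1+i)\leq p_\alpha(\tau+1)\,e^{-iL/(\tau+1-k)},\qquad i\geq0.
\]
So $\Lambda(\tau+1+i)\leq e^{-iL/(\tau+1-k)}$. Summing (i) over $t>\tau$, we get
\[
E^*\leq\tau+\frac32\Big(1+\frac{\tau+1-k}L\Big).
\]

For the lower bound we use Lemma~\ref{lem:random}~(ii) with $z=\tau$, $u=(\tau-k)/L$, $y_0=L$ and $\xi=0$. If $\tau=k$, its hypothesis holds because $\Lambda(k)\geq e^L$. Otherwise let $t=\lfloor\tau-uy\rfloor$ and $s=(t-k)/(\tau-k)\in[0,1-y/L]$. Lemma~\ref{lem:lc} gives
\[
p_\alpha(t)\geq p_\alpha(\tau)^s\geq p_\alpha(\tau)p(\tau)^{s-1}.
\]
As $p(\tau)\leq\Lambda(\tau)e^{-L}$, this implies $\Lambda(t)\geq\Lambda(\tau)^se^{(1-s)L}\geq e^y$. We conclude that $E^*\geq\tau-u-1-ke^{-L}\geq\tau-u-2$.
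\end{proof}

\section{Upper bound for sublinear dimension}\label{sec:poisson}

In this section and the next, we fix $c\in(0,1)$ and consider an arbitrary sequence of parameters with
\begin{equation}\label{eq:regime}
\delta/r\to0,\qquad k\leq cr,\qquad r\leq cn.
\end{equation}
Inequalities are meant to hold eventually along the sequence. From $\delta\ln(r/\delta)\leq L\leq\delta\ln(er/\delta)$ we get $L\to\infty$, $\delta=o(L)$ and $L=o(r)$. Also $\sum_{\alpha<\delta}\binom r\alpha=o(e^L)$, so Lemma~\ref{lem:lc} gives
\begin{equation}\label{eq:top}
\Lambda(t)=(1+o(1))e^Lp(t)\quad\text{uniformly in }t.
\end{equation}

We first show that $p$ is almost geometric near $\tau$. Write $\lambda,g,D$ for $\lambda_\tau,g_\tau,D_\tau$. In this notation (\ref{eq:w}) reads $w=(\tau-k)(n'-\tau)/(n'g)$. Put $q=1-1/w$.

\begin{Lemma}\label{lem:window}
Assume (\ref{eq:regime}).
\begin{itemize}
\item[(i)] $D=\Theta(L)$, $0<g=o(r)$, $w=\Theta(\tau/g)$, $1/w\leq c+o(1)$ and $w\sqrt L=o(\tau)$.
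\item[(ii)] Uniformly for $|t-\tau|\leq5w\sqrt L$, we have $\lambda_t\sim\lambda$, $g_t\sim g$ and $\beta_t\sim1/w$.
\item[(iii)] We have
\begin{align*}
e^Lp(t)&\leq q^{t-\tau-1}&&\text{for }t>\tau,\\
e^Lp(t)&\leq(1+o(1))q^{t-\tau-1}&&\text{for }|t-\tau|=O(w),\\
e^Lp(\tau-i)&\geq(1-o(1))e^{(1-o(1))i/w}&&\text{for }0\leq i\leq5w\sqrt L.
\end{align*}
\end{itemize}
\end{Lemma}

\begin{proof}
Implied constants in the proof of (i) depend only on $c$. Consider any $t$ with $1\leq D_t\leq3L$. From $g_t^2\leq3L(k+g_t)$ we get $g_t=o(r)$. Hence
\[
n'-t=\frac{n'}{r'}(r'-k-g_t)\sim\frac{n'}{r'}(r'-k)=\Theta(n).
\]
As $r'/n'\leq c$, this shows that $t\leq n-r+k$. Also $k<\lambda_t\leq ct$, so $t-k=\Theta(t)$. Lemma~\ref{lem:rate} now gives
\begin{equation}\label{eq:beta}
\beta_t=\frac{(1+O(1/D_t))\,n'g_t}{(t-k)(n'-t)},\qquad
\beta_t=\Theta(g_t/t),\qquad\beta_t\leq c+o(1).
\end{equation}

(i) The sequence $D_t$ is nondecreasing with increments at most $1$. For a small constant $\gamma>0$, let $t_1$ be the first $t$ with $D_t\geq\gamma L$. Let $t_0=\lfloor(k-\sqrt k)n'/r'\rfloor$. Then $p(t_0)\geq1/2$ by the one-sided Chebyshev inequality. Since $g_{t_1}\geq\max(1,\sqrt k)$, we have $t_1-t_0\leq3g_{t_1}n'/r'$. Monotonicity of $\beta_t$ and (\ref{eq:beta}) yield
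\begin{equation}\label{eq:t1}
\ln\frac1{p(t_1)}\leq\ln2+(t_1-t_0)\ln\frac1{1-\beta_{t_1}}=O(D_{t_1})=O(\gamma L).
\end{equation}
For small $\gamma$ this is at most $L$. Then $\Lambda(t_1)\geq1$, so $\tau\geq t_1$ and $D\geq\gamma L$. On the other hand, (\ref{eq:hoe}) and (\ref{eq:top}) give $1\leq\Lambda(\tau)\leq2e^{L-D/2}$, so $D\leq2L+2$. Hence the estimates above apply to $t=\tau$. The last claim follows from $g\geq D$.

(ii) For such $t$, we have $|t-\tau|=o(\tau)$ and
\[
|g_t-g|=O(\sqrt L\,\lambda/g)=O(g\sqrt L/D)=o(g).
\]
It follows that $D_t\sim D$, $t-k\sim\tau-k$ and $n'-t\sim n'-\tau$. Now use (\ref{eq:beta}).

(iii) We have $e^Lp(\tau+1)<1$, and $e^Lp(\tau)\geq1-o(1)$ by (\ref{eq:top}). The first bound holds because $\beta_t\geq\beta_\tau\geq1/w$ for $t\geq\tau$, by Lemma~\ref{lem:rate}. The other two follow from (ii), which gives $1-\beta_t=q(1+o(1/w))$.
\end{proof}

The next lemma is the core of the paper. It replaces the union bound $M$ by $1-e^{-M}$, with no assumption on how the sets $W(B)$ overlap.

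\begin{Lemma}\label{lem:poisson}
Assume (\ref{eq:regime}) and fix $C>0$. In any scheme, let $\A$ be a family of sets $B$ with $\big||W(B)|-\tau\big|\leq Cw$. Let $M$ be the expected number of admissible members of $\A$. Then, uniformly over schemes and families,
\[
\Prob{\text{some }B\in\A\text{ is admissible}}\leq1-e^{-M}+o(1).
\]
\end{Lemma}

\begin{proof}
By (\ref{eq:adm}) and Lemmas~\ref{lem:lc} and~\ref{lem:window}~(iii), $M=O(1)$, and sets of size less than $\delta$ contribute $o(1)$ to $M$. So we assume $|B|=\delta$ for all $B\in\A$. Let
\[
\ell=\frac\lambda g\geq1,\qquad b=\frac{n'}{n'-r'}\in\Big[1,\frac1{1-c}\Big].
\]
Passing to a subsequence, we assume that $\ell$ is bounded or that $\ell\to\infty$.

Fix $\xi\in(0,1)$, take $\kappa$ from Lemma~\ref{lem:gauss}, and fix a constant
\[
a\geq\max\Big\{\frac{81}{\xi^2},\ \frac5{(1-c)\kappa}\Big\}.
\]
Put $j=\lceil ar'/D\rceil$. Since $D=\Theta(L)$, we have
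\begin{equation}\label{eq:j}
j\to\infty,\qquad j\delta/r\to0,\qquad jg/r'\sim a\ell,\qquad j\lambda/r'\sim a\ell^2.
\end{equation}
We draw $R$ in two rounds: first a set $R_0$ of size $r-j$, then a set $S\subseteq H\setminus R_0$ of size $j$. Let
\[
s_B=k-|W(B)\cap R_0|,\qquad N_B=|W(B)\cap S|.
\]
Let $A_B$ be the event that $B\subseteq R_0$ and $N_B\leq s_B$. This says that $B$ is admissible and misses $S$. The probability that some admissible $B\in\A$ meets $S$ is at most $Mj\delta/r=o(1)$. So it suffices to consider the events $A_B$.

\smallskip\emph{Step 1: typical sets.}
Call $B\in\A$ \emph{typical} for $R_0$ if
\[
B\subseteq R_0,\qquad s_B\geq0,\qquad|s_B-jk/r'|\leq a\ell/3.
\]
Let $t=|W(B)|$, and condition on $A_B$. Then the first two requirements hold. The variable $X=|W(B)\cap R|$ is distributed as $X_t$ given $X_t\leq k$, and $S$ is a random $j$-subset of $R\setminus B$. We have
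\[
s_B-jk/r'=(k-X)(1-j/r')+(N_B-jX/r').
\]
Given $R$, the last term has mean $0$ and variance at most $jk/r'$. By Lemmas~\ref{lem:rate} and~\ref{lem:window}~(ii),
\[
\E\big[|s_B-jk/r'|\;\big|\;A_B\big]\leq m_t+\sqrt{jk/r'}\leq3\sqrt a\,\ell.
\]
By Markov's inequality, $B$ fails to be typical with conditional probability at most $9/\sqrt a\leq\xi$. Therefore
\begin{equation}\label{eq:atyp}
\Prob{A_B\text{ holds for some }B\text{ that is not typical}}\leq\xi M.
\end{equation}

\smallskip\emph{Step 2: each typical set is unlikely to succeed.}
From here until Step 4, we condition on $R_0$ only. Let $B$ be typical and $t=|W(B)|$. Among the $n'-r'+j$ elements of $H\setminus R_0$, exactly $t-k+s_B$ lie in $W(B)$. Since $\ell=g/D=o(g)$, we obtain
\[
\E[N_B]-\frac{jk}{r'}=\frac j{n'-r'+j}\Big(\frac{n'}{r'}g_t+s_B-\frac{jk}{r'}\Big)\sim\frac{bjg}{r'}\sim ba\ell.
\]
With $\lambda=k+g$ and (\ref{eq:j}), it follows that
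\begin{equation}\label{eq:mom}
\frac{a\ell}2\leq\E[N_B]-s_B\leq2ba\ell,\qquad
(1-o(1))a\ell^2\leq\E[N_B]\leq(b+o(1))a\ell^2.
\end{equation}
The density of $W(B)$ in $H\setminus R_0$ is $k/r'+o(1)\leq c+o(1)$, and $j=o(n-r)$. So the variance of $N_B$ is $\Theta(a\ell^2)$. Chebyshev's inequality gives
\[
\pi_B:=\Prob{A_B\mid R_0}\leq5b/a\leq\kappa.
\]

\smallskip\emph{Step 3: limit laws.}
Take any sequence of sets $R_0$, each with $h$ typical sets $B_1,\dots,B_h$, where $h$ is fixed. We claim that along a subsequence each $\pi_{B_i}$ has a positive limit $\pi_i$, and
\begin{equation}\label{eq:limit}
\lim\Prob{\text{no }A_{B_i}\text{ holds}\mid R_0}\geq\exp\Big(-(1+\xi)\sum_i\pi_i\Big).
\end{equation}

Suppose first that $\ell\to\infty$. Standardize the $N_{B_i}$ to mean $0$ and variance $1$. The standardized thresholds $s_{B_i}$ are bounded, by (\ref{eq:mom}). So we may assume that they converge, and that the covariances converge. A fixed linear combination of the standardized variables is a sum over $S$ of centered weights of size $O(1/\ell)$. If its variance tends to $0$, it tends to $0$ in probability. Otherwise it is asymptotically normal, by the central limit theorem for sampling without replacement~\cite{Haj}. That theorem applies when the sample and its complement both grow and the centered weights are uniformly small compared to the standard deviation of the sum. The vector thus has a Gaussian limit. Hence $\pi_i>0$, and (\ref{eq:limit}) is Lemma~\ref{lem:gauss} for the negative of this limit.

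Now suppose that $\ell$ is bounded. Then the means $\E[N_{B_i}]$ and the integers $s_{B_i}\geq0$ are bounded, and we may assume that the latter are constant. Split $\bigcup_iW(B_i)\setminus R_0$ into the $2^h-1$ cells of the Venn diagram. We may assume that the expected number of elements of $S$ in each cell converges. Because $j\to\infty$ and $j=o(n-r)$, the joint factorial moments of these numbers converge to those of independent Poisson variables, and so does their joint distribution. In the limit $N_{B_i}=0$ has positive probability, so $\pi_i>0$. The events $N_{B_i}>s_{B_i}$ are increasing in the cell counts. Increasing events of independent variables are positively correlated~\cite{Har}, so the left side of (\ref{eq:limit}) is at least $\prod_i(1-\pi_i)$. Finally, $1-\pi_i\geq e^{-(1+\xi)\pi_i}$ by the case $h=1$ of Lemma~\ref{lem:gauss}. This proves the claim.

\smallskip\emph{Step 4: averaging.}
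The claim for $h=1$ shows that there is a constant $\kappa'>0$ such that eventually $\pi_B\geq\kappa'$, for all $R_0$ and all typical $B$. Let $\Pi=\Pi(R_0)$ be the sum of $\pi_B$ over the typical $B$. Then $\E[\Pi]\leq M$, so $\Pi\leq1/\xi$ with probability at least $1-\xi M$. In that event there are at most $1/(\xi\kappa')$ typical sets. Since the sequence in Step 3 was arbitrary, we have, uniformly over such $R_0$,
\[
\Prob{A_B\text{ holds for no typical }B\mid R_0}\geq e^{-(1+\xi)\Pi}-o(1).
\]
By (\ref{eq:atyp}) and Jensen's inequality, the probability that no $A_B$ holds is at least
\[
\E[e^{-(1+\xi)\Pi}]-2\xi M-o(1)\geq e^{-(1+\xi)M}-2\xi M-o(1).
\]
As $M=O(1)$ and $\xi$ was arbitrary, the lemma follows.
\end{proof}

\section{Sharp bounds for sublinear dimension}\label{sec:main}

For the expectation, it is not enough to add up the worst-case tails. Each $B$ has only one size $|W(B)|$, so a scheme has to divide its sets among the thresholds $t$. The proof below shows that the exponential distribution in Lemma~\ref{lem:random} is asymptotically the best division.

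\begin{Theorem}\label{thm:main}
Fix $c<1$, and let $\delta\geq1$, $0\leq k\leq cr$ and $r\leq cn$. Let $\Lambda,\tau,w$ be as in (\ref{eq:Lambda}) and (\ref{eq:w}). As $\delta/r\to0$, the following hold uniformly in all parameters.
\begin{itemize}
\item[(i)] Worst-case tail: for all $t\geq1$,
\[
P^*(t)=(1+o(1))\big(1-e^{-\Lambda(t)}\big).
\]
\item[(ii)] Worst-case expectation:
\[
\tau-w-1-o(w)\leq E^*\leq\tau-w+2+o(w).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
(i) We may assume that $\Lambda(t)$ has a limit in $[0,\infty]$. If the limit is $0$ or $\infty$, Theorem~\ref{thm:all}~(i) suffices. Otherwise $|t-\tau|=O(w)$, by (\ref{eq:top}) and Lemma~\ref{lem:window}~(iii). Given a scheme, let $\A$ consist of the $B$ with $|W(B)|\geq t$, and shrink these $W(B)$ to size $t$. Admissible sets stay admissible, and now $M\leq(1+1/r)\Lambda(t)$. Lemma~\ref{lem:poisson} gives $\Prob{Y\geq t}\leq1-e^{-\Lambda(t)}+o(1)$. This matches the lower bound of Theorem~\ref{thm:all}~(i).

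(ii) For the lower bound, fix $\xi\in(0,1)$. We apply Lemma~\ref{lem:random}~(ii) with
\[
z=\tau-\xi w,\qquad u=(1+2\xi)w,\qquad y_0=\sqrt L.
\]
Lemma~\ref{lem:window} shows that $z\geq uy_0$ and that, for $0\leq y\leq y_0$,
\[
\Lambda(\lfloor z-uy\rfloor)\geq(1-o(1))e^{(1-o(1))(\xi+(1+2\xi)y)}\geq e^{(1+\xi)y}.
\]
Moreover, $\int_0^{y_0}e^{\xi x}dx\geq2L\geq2\ln r$. Hence $E^*\geq\tau-(1+3\xi)w-1-\tau/r^2$. The last term is $o(w)$, because $w=\Theta(\tau/g)$ and $g=o(r)$. Now let $\xi\to0$.

For the upper bound, take any scheme and fix $C\geq1$. Put
\[
J=\lceil Cw\rceil,\qquad I=\{\tau-J+1,\dots,\tau+J\},\qquad x_t=q^{\tau+1-t}.
\]
By (\ref{eq:union}), (\ref{eq:top}) and Lemma~\ref{lem:window}~(iii), the probability that some admissible $B$ has $|W(B)|>\tau+J+i$ is at most $3e^{-C}q^i$, for all $i\geq0$. Let $\nu_i$ be the expected number of admissible $B$ with $|W(B)|=i$, and let $M_t=\sum_{i\in I,\,i\geq t}\nu_i$. We apply Lemma~\ref{lem:poisson} for each $t\in I$ and obtain
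\begin{equation}\label{eq:sum}
\E[Y]=\sum_{t\geq1}\Prob{Y\geq t}\leq\tau-J+\sum_{t\in I}(1-e^{-M_t})+O(Ce^{-C}w)+o(w).
\end{equation}

The $M_t$ cannot all be large. By (\ref{eq:adm}) and Lemma~\ref{lem:lc},
\[
\sum_{i\in I}\frac{\nu_i}{p(i)}\leq\sum_{|B|\leq\delta}\Prob{B\subseteq R}=\sum_{\alpha=0}^\delta\binom r\alpha\sim e^L.
\]
With Lemma~\ref{lem:window}~(iii), this gives $\sum_{i\in I}\nu_ix_i\leq1+o(1)$. Since $\sum_{t\leq i}x_t\leq wx_i$, we get
\begin{equation}\label{eq:budget}
\sum_{t\in I}x_tM_t\leq(1+o(1))w.
\end{equation}

For $t>\tau$ we have $x_t\geq1$, so $1-e^{-M_t}\leq x_tM_t$. For $t=\tau+1-i$ with $1\leq i\leq J$, we use the tangent inequality $1-e^{-M}\leq1-x+x\ln x+xM$ at $x=x_t=q^i$. As $\ln q\leq-1/w$, it gives
\[
1-e^{-M_t}\leq1-q^i(1+i/w)+x_tM_t.
\]
We have $\sum_{i\geq1}q^i(1+i/w)=2(w-1)$, and the terms with $i>J$ contribute $O(Ce^{-C}w)$. Inserting all this and (\ref{eq:budget}) into (\ref{eq:sum}), we arrive at
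\[
\E[Y]\leq\tau-2(w-1)+w+O(Ce^{-C}w)+o(w).
\]
The constant in the $O$-term is absolute. Letting $C\to\infty$ and applying Lemma~\ref{lem:scheme}~(i) completes the proof.
\end{proof}

For sparse samples, the result can be made more explicit. Let
\[
h(x)=x-k-k\ln(x/k),\qquad x\geq k,
\]
with $h(x)=x$ if $k=0$.

\begin{Corollary}\label{cor}\mbox{}
\begin{itemize}
\item[(i)] If $\delta+k=o(r)$ and $r=o(n)$, then $E^*\sim\lambda^*n/r$, where $\lambda^*>k$ solves $h(\lambda^*)=L$. In particular, $E^*\sim\frac nr\delta\ln(r/\delta)$ if also $k=o(L)$.
\item[(ii)] If $\delta,k$ are fixed, $r\to\infty$ and $r\ln r=o(n)$, then (\ref{eq:fixed}) holds.
\end{itemize}
\end{Corollary}

\begin{proof}
(i) Take $\gamma$ and $t_1$ as in (\ref{eq:t1}). For $t_1\leq t\leq\tau$, (\ref{eq:beta}) gives
\[
-\ln(1-\beta_t)\sim g_t/t=\frac{r'}{n'}h'(\lambda_t).
\]
The function $h'$ is nondecreasing with values in $[0,1]$, and $h(\lambda_{t_1})\leq D_{t_1}$. Summing over $t$ and using (\ref{eq:t1}), we find
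\[
\ln(1/p(\tau))=(1+o(1))h(\lambda)+O(\gamma L).
\]
The left side is $L+O(1)$ by Lemma~\ref{lem:window}, and $\gamma$ is arbitrarily small. So $h(\lambda)\sim L$. Since $h$ is convex with $h(k)=0$, this implies $\lambda-k\sim\lambda^*-k$. Hence $E^*\sim\tau\sim\lambda^*n/r$.

(ii) Here $\lambda\sim\delta\ln r$ and $w\sim n/r\to\infty$, so $e^Lp(\tau)\to1$. As $\lambda^2/r\to0$ and $\lambda r/n\to0$, the formula for hypergeometric probabilities gives $p(\tau)\sim e^{-\lambda}\lambda^k/k!$. Therefore
\[
\lambda=\delta\ln r+k\ln(\delta\ln r)-\ln(\delta!\,k!)+o(1).
\]
Now insert $\tau=(\lambda+o(1))n/r$ into Theorem~\ref{thm:main}~(ii).
\end{proof}

\begin{remark}\rm
Theorem~\ref{thm:main}~(i) needs some restriction on $\delta$. Let $\delta=r-1$ and $k=0$. By Hall's theorem, we can assign each $r$-set to one of its $\delta$-subsets so that no $\delta$-set is used more than $d=\lceil(n-\delta)/r\rceil$ times. Let $W(B)$ consist of the $x\notin B$ for which $B\cup\{x\}$ is not assigned to $B$, and let $W$ be empty on smaller sets. This shows $P^*(t)=1$ for $t=n-\delta-d$. However, for every $r$,
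\[
\lim_{n\to\infty}\Lambda(t)=\sum_{i=1}^{r-1}\binom rir^{-i}<e-1.
\]
We do not know whether Theorem~\ref{thm:main} holds when $\delta/r$ tends to a constant in $(0,1)$, and we have not determined the second term when $k/r$ or $r/n$ tends to $1$. Theorem~\ref{thm:all} still applies in these cases.
\end{remark}

\section{Chance-constrained Optimization}\label{sec:cco}

Finally, let the constraints form a non-atomic probability space with measure $\mu$, as in~\cite{CGLS}. Here $V$ maps each finite set $G$ to an event disjoint from $G$, and dimension and removal rules are defined as before. The sample $R$ consists of $r$ independent points, and all maps are assumed to be jointly measurable. The quantity of interest is the violation probability $\mu_R=\mu(V(R\setminus\K(R)))$.

Let $P^*_\infty(\varepsilon)$ and $E^*_\infty$ be the suprema of $\Prob{\mu_R\geq\varepsilon}$ and $\E[\mu_R]$, over all such spaces of dimension at most $\delta$ and all $k$-removal rules. Define
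\[
\Lambda_\infty(\varepsilon)=\sum_{\alpha=1}^\delta\binom r\alpha\sum_{i=0}^k\binom{r-\alpha}i\varepsilon^i(1-\varepsilon)^{r-\alpha-i}.
\]
This function decreases strictly on $[0,1]$, from at least $r$ to $0$. Let $\varepsilon^*$ be the point where it equals $1$.

\begin{Theorem}
Let $\delta\geq1$, $k\geq0$, $r>\delta+k$ and $\varepsilon\in(0,1)$.
\begin{itemize}
\item[(i)] We always have
\[
1-e^{-\Lambda_\infty(\varepsilon)}\leq P^*_\infty(\varepsilon)\leq(1+1/r)\Lambda_\infty(\varepsilon),\qquad|E^*_\infty-\varepsilon^*|\leq2\varepsilon^*/L.
\]
\item[(ii)] If $\delta/r\to0$ and $k\leq cr$ for a constant $c<1$, then $P^*_\infty(\varepsilon)\sim1-e^{-\Lambda_\infty(\varepsilon)}$ uniformly in $\varepsilon$, and
\[
E^*_\infty=\varepsilon^*-(1+o(1))\frac{\varepsilon^*(1-\varepsilon^*)}{(r-\delta)\varepsilon^*-k}.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
We fix $r,\delta,k$ and let $n\to\infty$. The upper bounds transfer as in~\cite{CGLS}. Draw a set $H$ of $n$ independent points, and let $R$ be a random $r$-subset of $H$. The map $G\mapsto V(G)\cap H$ defines a consistent space of dimension at most $\delta$ on $H$. Given $R$, the other $n-r$ points are independent with law $\mu$. So $|V(R\setminus\K(R))\cap H|/n-\mu_R$ tends to $0$ in probability, uniformly over all spaces. For $\varepsilon'<\varepsilon$ we obtain
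\[
E^*_\infty\leq E^*/n+o(1),\qquad P^*_\infty(\varepsilon)\leq P^*(\lceil\varepsilon'n\rceil)+o(1).
\]

Conversely, take a space on $[n]$ and split $[0,1)$ into $n$ equal intervals. For a finite $G\subseteq[0,1)$, let $\bar G$ index the intervals that meet $G$, and let $G$ violate the intervals indexed by $V(\bar G)$. This preserves consistency and the bound on the dimension. With probability at least $1-r^2/n$, the sampled points lie in distinct intervals. These intervals then form a uniformly random $r$-set, and we can use the finite removal rule. Hence
\[
E^*_\infty\geq(1-r^2/n)E^*/n,\qquad P^*_\infty(\varepsilon)\geq(1-r^2/n)P^*(\lceil\varepsilon n\rceil).
\]

We have $\Lambda(\lceil\varepsilon n\rceil)\to\Lambda_\infty(\varepsilon)$, and so $\tau/n\to\varepsilon^*$. In the setting of (ii), $g\geq D\geq1$ by Lemma~\ref{lem:window}, and $w/n$ tends to the fraction in the statement. The error terms in Theorems~\ref{thm:all} and~\ref{thm:main} are uniform in $n$. Both parts therefore follow by letting $n\to\infty$ and then $\varepsilon'\to\varepsilon$.
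\end{proof}

\end{document}
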